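\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\envy}{\mathsf{Envy}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Online Envy Minimization with Many Agents:\\ Near-Tight Bounds and a Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online allocation of $T$ indivisible items to $n$ agents with additive values in $[0,1]$, against an oblivious adversary. Halpern, Psomas, Verma, and Xie used multicolor discrepancy to keep the envy at $O(\sqrt{n\log T})$ with high probability, and showed that the exponent of $\log T$ is optimal. Their lower bound does not grow with $n$.

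We prove that, once $T\ge n\log(n/\delta)$, every online algorithm can be forced to incur envy
\[
\Omega\left(\frac{\sqrt{\log n\cdot\log(n/\delta)}}{(\log\log n)^2}\right)
\]
with probability greater than $\delta$. In particular, when $n$ is polynomial in $T$, envy $(\log T)^{1-o(1)}$ is unavoidable.

We match this bound, up to the factor $(\log\log n)^2$, at both ends of the range of $\delta$. For $\delta\le e^{-n}$, we match it on all inputs. For $\delta\ge 1/\mathrm{poly}(n)$, we give an algorithm with envy $O(\log n)$, independent of $T$, on inputs in which the agents accumulate value at comparable rates. These inputs include our hard instances, and their multicolor discrepancy can be $\Omega(\sqrt n)$. The two problems are therefore separated against an oblivious adversary.
\end{abstract}

\section{Introduction}

Items arrive one at a time, and each must be given at once to one of $n$ agents. Agent $i$ has value $v_{i,t}\in[0,1]$ for item $t$, and values are additive. The aim is that, after $T$ items, nobody prefers another bundle to her own by much. Offline, the envy can be kept at most $1$ for every $n$ \cite{lipton}. Online, against an adaptive adversary, it grows polynomially with $T$ \cite{benade18,benade24}.

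Halpern et al.~\cite{halpern} studied the \emph{oblivious} adversary, who fixes the items in advance. They proved that vectors of Euclidean norm at most $1$ can be split online among $n$ colors with discrepancy $O(\sqrt{\log T})$. A vector of values has norm up to $\sqrt n$, so the resulting envy is $O(\sqrt{n\log T})$. They also showed that envy $\Omega_n((\log(1/\delta))^{r/2})$ can be forced with probability $\delta$, for each $r<1$. In this sense, envy minimization and multicolor discrepancy are equivalent for a fixed number of agents.

These results leave the role of $n$ open. They are consistent with an optimal envy of $\sqrt{n\log T}$. They are also consistent with an algorithm whose envy is below an absolute constant with probability $0.99$, for all $n$ and $T$. We show that neither is the case.

\subsection{Our results}

Our main result, Theorem~\ref{thm:lower}, is the lower bound displayed in the abstract. It strengthens the bound of \cite{halpern} in three ways. The exponent of $\log(1/\delta)$ is exactly $1/2$. The factor in front grows almost like $\sqrt{\log n}$. Finally, envy $\Omega(\log n/(\log\log n)^2)$ can be forced with probability tending to one. Taking $n=\lfloor\sqrt T\rfloor$, no guarantee that is uniform in $n$ can be better than $\Omega(\log T/(\log\log T)^2)$.

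In Theorem~\ref{thm:regular} we give an algorithm with envy $O(\rho^2\log(n/\delta))$ on \emph{$\rho$-regular} sequences. Informally, these are sequences in which no agent accumulates squared value more than $\rho$ times faster than another (Definition~\ref{def:regular}). Our hard instances are $4$-regular. So, on $4$-regular sequences, the optimal envy is $(\log n)^{1-o(1)}$ for $\delta\ge1/\mathrm{poly}(n)$ and every $T\ge n\log(n/\delta)$. No argument through discrepancy can give this, because $4$-regular sequences can have discrepancy $\Omega(\sqrt n)$ even offline (Proposition~\ref{prop:disc}).

In Theorem~\ref{thm:general} we record the bound $O(\sqrt{\log n\,(n+\log(1/\delta))})$ for arbitrary sequences. It is a short adaptation of a walk of Aden-Ali~\cite{adenali}. Together with Theorem~\ref{thm:lower}, it covers the regime of \cite{halpern}, where $n$ is fixed, $T\to\infty$, and $\delta=1/\mathrm{poly}(T)$. There, the optimal envy is $\sqrt{\log n\log T}$ up to a factor $O((\log\log n)^2)$. Table~\ref{tab} summarizes the bounds.

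\begin{table}[ht]
\centering
\caption{Optimal envy with failure probability $\delta\le 1/2$, for $T\ge n\log(n/\delta)$.}\label{tab}
\medskip
\begin{tabular}{llcc}
\toprule
Sequences & Range of $\delta$ & Lower bound [Thm.~\ref{thm:lower}] & Upper bound\\
\midrule
all & $\delta\le e^{-n}$ & $\Omega\Big(\frac{\sqrt{\log n\log(1/\delta)}}{(\log\log n)^2}\Big)$ & $O(\sqrt{\log n\log(1/\delta)})$ [Thm.~\ref{thm:general}]\\[8pt]
$4$-regular & $\delta\ge1/\mathrm{poly}(n)$ & $\Omega\Big(\frac{\log n}{(\log\log n)^2}\Big)$ & $O(\log n)$ [Thm.~\ref{thm:regular}]\\
\bottomrule
\end{tabular}
\end{table}

We conjecture that envy $O(\sqrt{\log n\log(n/\delta)})$ is achievable for all sequences, all $T$, and all $\delta$. We do not prove this. For short horizons, $T=O(n\log(n/\delta))$, it follows from the deterministic bound $O(\sqrt{T\log n/n})$, valid for $T\ge n\log n$ \cite{benade18,neohteh}. For longer horizons we prove it only in the two rows of Table~\ref{tab}.

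\subsection{Technical overview: the lower bound}

Envy is easier than discrepancy because agents with different tastes can gain from trade. Our adversary removes these gains. It splits time into $R=\Theta(\log n)$ phases and includes a \emph{crowd} of agents whose values branch at random in every phase. Up to a sampling error, what a crowd agent receives in phase $r$ then depends only on her values in phases $1,\dots,r$.

Consider random valuations $Z,Z'\in\mathbb R^R$ with $\E[Z'_r\mid Z_1,\dots,Z_r]=Z_r$. On average, an agent of type $Z'$ likes the bundle of an agent of type $Z$ as much as its owner does. If the envy is at most $K$, the expected utility of $Z'$ is therefore at least that of $Z$, minus $O(K)$. We build a chain of $O(\log^2R)$ such steps. It starts at valuations that follow an arbitrary sign pattern over the phases, and it ends at constant valuations, which gain nothing from trade. Hence small envy forces small $\ell_1$-discrepancy of the item counts across the phases. Indivisibility makes this discrepancy $\Omega(R)$. Guessing how a single agent is treated raises it to $\Omega(\sqrt{R\log(1/\delta)})$.

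\subsection{Technical overview: the algorithm}

Our algorithm perturbs the uniformly random allocation in two ways. First, each agent's luck, measured in her own values, is recorded and later repaid by changing her probabilities. Another agent sees this luck cancel only to the extent that the two valuations are proportional. The remaining variance is governed by the squared angle between the valuations over nearby items. Second, a deterministic trading rule gives every pair of agents a negative envy proportional to the same squared angle, at a total cost of $O(\log n)$. The negative envy absorbs the variance, so nothing accumulates over time.

\subsection{Related work}

\paragraph{Online vector balancing.}
Alweiss et al.~\cite{als} obtained discrepancy $O(\log T)$ against an oblivious adversary, and Kulkarni et al.~\cite{krr} obtained the optimal $O(\sqrt{\log T})$. Aden-Ali~\cite{adenali} achieved the latter in linear time; see \cite{at} for sparse vectors. Turning an adaptive adversary into an oblivious one by guessing is a standard step \cite{krr,halpern}. Our construction needs only $O(1)$ guessed bits for every $n$ items. Proposition~\ref{prop:disc} is the construction of Manurangsi and Meka~\cite{mm}, with values shifted into $[1/2,1]$.

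\paragraph{Online fair division.}
Benad\`e et al.~\cite{benade18,benade24} introduced online envy minimization. The valuation of our probe agent, which tracks her own surplus, is modeled on their two-agent adversary. They also showed that sublinear envy is incompatible with nontrivial efficiency \cite{benade24}, a qualitative ancestor of Lemma~\ref{lem:rigid}. Dang et al.~\cite{dang} give an efficient algorithm with envy $O(\sqrt n\log(nT/\delta))$. Cohen et al.~\cite{cohen} study multiplicative guarantees against an oblivious adversary, and use deficits to compensate unlucky agents.

\paragraph{Other ingredients.}
The chain of valuations replaces one large rotation by many small ones, as in the quantum Zeno effect. The trading rule uses multiplicative weights on pairs of agents, as does the deterministic algorithm of \cite{benade18}. Its analysis compares greedy decisions with an offline plan on a short window, in the manner of Neely~\cite{neely}. The plan is the spherical scoring rule.

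\section{Preliminaries}

Logarithms are natural unless a base is shown, and $\log\log n$ stands for $\max\{1,\ln\ln n\}$. All implicit constants are absolute.

\paragraph{Envy and discrepancy.}
Let $A_j$ be the set of items given to agent $j$ in steps $1,\dots,T$. We write $\envy^T_{i,j}=\sum_{t\in A_j}v_{i,t}-\sum_{t\in A_i}v_{i,t}$ and $\envy^T=\max_{i,j}\envy^T_{i,j}$. With $v_t=(v_{1,t},\dots,v_{n,t})$, the \emph{discrepancy} is $\max_{j,k}\lVert\sum_{t\in A_j}v_t-\sum_{t\in A_k}v_t\rVert_\infty$. It is at least $\envy^T$. An oblivious adversary chooses the whole sequence knowing the algorithm but not its random bits. An item is \emph{null} if everyone values it at $0$.

\paragraph{Regular sequences.}
For a set $I$ of steps, let $\ip{x}{y}_I=\frac1n\sum_{t\in I}x_ty_t$ and $\norm{x}_I^2=\ip xx_I$. Inside these expressions, $v_i$ denotes the sequence $(v_{i,t})_t$ of agent $i$.

\begin{definition}\label{def:regular}
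Let $\rho\ge1$. A sequence of items is \emph{$\rho$-regular} if $\norm{v_i}_I^2\le\rho\max\{1,\norm{v_j}_I^2\}$ for all agents $i,j$ and all intervals $I$ of steps.
\end{definition}

If every item is null or has all its values in $[1/2,1]$, the sequence is $4$-regular. The definition also allows zeros and unbounded ratios. For example, if $\norm{v_j}_I^2\ge a>0$ for every $j$ and every interval $I$ of $n$ steps, the sequence is $(2/a)$-regular.

\paragraph{Concentration.}
We use two standard inequalities. If finitely many numbers lie in an interval of length $D$, then the mean of a uniformly random $k$-element subset differs from the overall mean by more than $\varepsilon D$ with probability at most $2e^{-2k\varepsilon^2}$ \cite{hoeffding}. If $x_t$ are martingale differences with $|x_t|\le1/\eta$, and $V$ is the sum of their conditional variances, then
\begin{equation}\label{eq:freedman}
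\Pr\Big[\sum_tx_t>\eta V+L/\eta\Big]\le e^{-L}.
\end{equation}
Indeed, $e^x\le1+x+x^2$ for $x\le1$ gives $\E\exp(\eta\sum_tx_t-\eta^2V)\le1$.

\section{A lower bound against an oblivious adversary}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ with the following property. Let $n\ge2$, $\delta\in(0,1/2]$, and $T\ge n\log(n/\delta)$. For every randomized online algorithm, there is a $4$-regular sequence of $T$ items on which, with probability greater than $\delta$,
\[
\envy^T\ge c\,\frac{\sqrt{\log n\cdot\log(n/\delta)}}{(\log\log n)^2}.
\]
If $n$ is sufficiently large, there is also a $4$-regular sequence on which $\envy^T\ge c\log n/(\log\log n)^2$ with probability at least $1-\exp(-n^{1/3})$.
\end{theorem}

\subsection{Chains of valuations}

For random vectors $Z,Z'\in\mathbb R^R$, write $Z\to Z'$ if they can be coupled so that $\E[Z'_r\mid Z_1,\dots,Z_r]=Z_r$ for every $r$. Let $\alpha=e^{-\pi^2}$.

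\begin{lemma}\label{lem:chain}
Let $R=2^h\ge16$. There are a set $\calZ\subseteq[-1,1]^R$ of size at most $2^{8R}$, numbers $a_1,\dots,a_R\in[\alpha,1]$, and a random variable $\sigma\in[-1,1]$ with $\E\sigma=0$ and $\E\sigma^2=1/2$, such that the following holds. For every $g\in\{-1,1\}^R$, there is a chain $Z^0\to Z^1\to\dots\to Z^m$ of $\calZ$-valued random vectors with $m\le16h^2$, where $Z^0$ is distributed as $(\sigma a_rg_r)_{r\le R}$ and $Z^m$ is distributed as $(\sigma,\dots,\sigma)$.
\end{lemma}

\begin{proof}
For $k\in[h]$, let $q_k=8\min\{2^k,2^{\lceil\log_2h\rceil}\}$. Then $q_k$ divides $q_{k+1}$, $\sum_kq_k\le16h^2$, and $\sum_k1/q_k\le1/4$.

\paragraph{A process of angles.}
We evolve a random vector $\Theta\in(\mathbb R/2\pi\mathbb Z)^R$. Initially, all coordinates equal $\phi$, a uniformly random multiple of $2\pi/q_h$. Put $\sigma=\cos\phi$. We then run stages $k=h,h-1,\dots,1$.

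In stage $k$, every dyadic interval $I\subseteq[R]$ of length $2^k$ draws an independent integer $\psi_I\in[-q_k/2,q_k/2]$. The two endpoints have probability $1/(2q_k)$ each, and every other value has probability $1/q_k$. Thus $\psi_I$ is symmetric, and it is uniform modulo $q_k$. The stage has $q_k/2$ steps. After $u$ of them, the coordinates in the left half of each $I$ have been rotated by
\[
\frac{2\pi}{q_k}\operatorname{sgn}(\psi_I)\min\{|\psi_I|,u\}.
\]
Right halves do not move.

We claim that, at the start of stage $k$, the law of $\Theta$ is invariant under rotating any one dyadic interval of length $2^k$ by $2\pi/q_k$. This is clear for $k=h$. If it holds for $k$, then after stage $k$ the law is still invariant under rotating $I$. It is also invariant under rotating the left half of $I$, because $\psi_I$ is uniform modulo $q_k$. Hence it is invariant under rotating the right half. Since $q_{k-1}$ divides $q_k$, the claim follows for $k-1$. The same argument shows that, after stage $1$, any single coordinate may be rotated by $\pi$. So the final law of $(\cos\Theta_r)_r$ is invariant under all sign changes.

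\paragraph{One step.}
Let $\Theta$ and $\Theta'$ be the vectors on the two sides of a step of stage $k$, \emph{in either order}. Suppose that $r$ lies in the left half of $I$. On coordinates $1,\dots,r$, rotating the left half of $I$ has the same effect as rotating all of $I$. By the claim, $(\Theta_1,\dots,\Theta_r)$ is therefore independent of $\psi_I$. Moreover, $\Theta'_r=\Theta_r+\zeta$, where $\zeta$ is an odd function of $\psi_I$ with $|\zeta|\le2\pi/q_k$. Thus $\E\sin\zeta=0$, and
\begin{equation}\label{eq:step}
\E[\cos\Theta'_r\mid\Theta_1,\dots,\Theta_r]=\theta\cos\Theta_r,\qquad\text{where }\theta=\E\cos\zeta\in[\cos(2\pi/q_k),1].
\end{equation}
If $r$ lies in a right half, then \eqref{eq:step} holds with $\theta=1$.

\paragraph{The chain.}
List the vectors $(g_r\cos\Theta_r)_r$ from the start of the process to its end. Then list the vectors $(\cos\Theta_r)_r$ from the end back to the start. The two vectors in the middle have the same law, and we identify them. This gives a sequence $C^0,\dots,C^m$ with $m=\sum_kq_k$. By \eqref{eq:step}, consecutive terms can be coupled so that $\E[C^{l+1}_r\mid C^l_1,\dots,C^l_r]=\theta_{l,r}C^l_r$, where the constants $\theta_{l,r}$ do not depend on $g$.

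Set $Z^l_r=C^l_r\prod_{l'=l}^{m-1}\theta_{l',r}$ and $a_r=\prod_{l=0}^{m-1}\theta_{l,r}$. Then $Z^l\to Z^{l+1}$, and the two ends have the required laws. Since $\cos x\ge e^{-x^2}$ for $|x|\le\pi/4$,
\[
a_r\ge\exp\Big(-\sum_kq_k(2\pi/q_k)^2\Big)\ge\alpha .
\]
Let $\calZ$ be the union of the supports, over all $g$ and $l$. As $q_k+1\le2^{k+4}$, the tuple $(\phi,(\psi_I)_I)$ takes at most $q_h\prod_k(q_k+1)^{R/2^k}\le8R\cdot2^{6R}$ values. Hence $|\calZ|\le2^R(16h^2+1)\cdot8R\cdot2^{6R}\le2^{8R}$.
\end{proof}

\subsection{Small envy forces small discrepancy}\label{sec:rigid}

In this subsection, $n$ is larger than an absolute constant. Let $R=2^h$ be the largest power of two with $2^{8R}\le n^{1/4}$, so that $R=\Theta(\log n)$ and $h=\Theta(\log\log n)$. Take $\calZ$ from Lemma~\ref{lem:chain}.

Items arrive in \emph{rounds} of $\lfloor n/2\rfloor$ identical items. The rounds are grouped into $R$ consecutive \emph{phases}, of which the last few may be empty. Null items then fill the horizon. There are three kinds of agents.
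\begin{itemize}
\item The \emph{crowd} has $|\calZ|\lfloor\sqrt n\rfloor\le n^{3/4}$ agents. They receive labels from $\calZ$ uniformly at random, subject to each label being used exactly $\lfloor\sqrt n\rfloor$ times. An agent with label $z$ values the items of phase $r$ at $(3+z_r)/4$.
\item One agent is the \emph{probe}. Her values lie in $[1/2,1]$ and are specified later.
\item The remaining agents form the \emph{bulk}. They value all non-null items at $3/4$.
\end{itemize}
Every such sequence is $4$-regular. For now, the probe's values and the decision to end a phase may be any functions of the items and allocations so far.

Let $X_{j,r}$ be the number of items of phase $r$ given to agent $j$. Let $\bar X_r$ be its average over the bulk, and put $\Xi_{j,r}=X_{j,r}-\bar X_r$. Let $D$ be the maximum of $|X_{j,r}-X_{k,r}|$ over all $r$ and all crowd agents $j,k$ whose labels agree in the first $r$ coordinates.

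\begin{lemma}\label{lem:rigid}
For every online algorithm, with probability at least $1-\exp(-n^{1/3})$, every agent $j$ satisfies
\[
3\sum_r\Xi_{j,r}+\frac\alpha2\sum_r|\Xi_{j,r}|\le h^2\big(136\,\envy^T+64D/R\big).
\]
\end{lemma}

\begin{proof}
Fix the random bits of the algorithm. For $z\in\calZ$, let $F_r(z)$ be the average of $X_{j,r}$ over the agents with label $z$. Let $G_r(z)$ be its average over the agents whose label begins with $z_1,\dots,z_r$.

The run up to the end of phase $r$ is determined by the first $r$ coordinates of all labels. Given these coordinates, the agents with label $z$ form a uniformly random $\lfloor\sqrt n\rfloor$-element subset of those whose label begins with $z_1,\dots,z_r$. By Hoeffding's inequality,
\begin{equation}\label{eq:sample}
|F_r(z)-G_r(z)|\le D/R^2\qquad\text{for all $r$ and $z$},
\end{equation}
except with probability $2R|\calZ|\exp(-2\lfloor\sqrt n\rfloor/R^4)\le\exp(-n^{1/3})$. Fix a run satisfying \eqref{eq:sample}, and put $K=\envy^T$. All expectations below refer only to the chain of Lemma~\ref{lem:chain}.

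Let $f(z)=\max_k\sum_r(3+z_r)X_{k,r}$, where $k$ ranges over all agents. Agents with label $z$ have envy at most $K$, so $\sum_r(3+z_r)F_r(z)\ge f(z)-4K$. Since $F(z)$ is an average of bundles, all $z,z'\in\calZ$ satisfy
\[
f(z')\ge\sum_r(3+z'_r)F_r(z)\ge f(z)-4K-\frac{2D}R+\sum_r(z'_r-z_r)G_r(z).
\]
Now $G_r(z)$ depends only on $z_1,\dots,z_r$. So if $Z\to Z'$, the last sum has expectation zero at $(z,z')=(Z,Z')$. Choose $g$ with $g_r\Xi_{j,r}=|\Xi_{j,r}|$ for all $r$. Summing along the chain for $g$ gives
\begin{equation}\label{eq:telescope}
\E f(Z^0)\le\E f(Z^m)+16h^2(4K+2D/R).
\end{equation}

At the end of the chain, $\E f(Z^m)=3\max_k\sum_rX_{k,r}\le3\sum_r\bar X_r+4K$, because bulk agents have envy at most $K$. At the start, we bound $f(Z^0)$ from below using $\bar X+\frac{1+\sigma}2\Xi_j$, which is a convex combination of bundles:
\[
\E f(Z^0)\ge\E\sum_r(3+\sigma a_rg_r)\Big(\bar X_r+\frac{1+\sigma}2\Xi_{j,r}\Big)\ge3\sum_r\bar X_r+\frac32\sum_r\Xi_{j,r}+\frac\alpha4\sum_r|\Xi_{j,r}|.
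\]
Substituting both bounds into \eqref{eq:telescope} and doubling proves the lemma.
\end{proof}

The next lemma is where indivisibility enters. Call a round \emph{fractional} if the average number of its items received by a bulk agent lies in $[1/4,3/4]$. In such a round, the number received by any agent differs from this average by at least $1/4$.

\begin{lemma}\label{lem:rounds}
Suppose that there are at most $\Lambda$ rounds and $\envy^T\le\Lambda/8$. Then every agent receives at most $\Lambda$ non-null items, and at most $10n^{-1/4}\Lambda$ rounds are not fractional.
\end{lemma}

\begin{proof}
The bulk has at least $2n/3$ agents, so its average in a round is at most $3/4$. Some bulk agent thus has at most $3\Lambda/4$ non-null items. Since her envy is at most $\Lambda/8$, nobody has more than $3\Lambda/4+\Lambda/6\le\Lambda$. The agents outside the bulk therefore receive at most $2n^{3/4}\Lambda$ non-null items in total. They receive at least $n/5$ in each round that is not fractional.
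\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We first treat large $n$, using the construction of Section~\ref{sec:rigid}. It suffices to give a random sequence that is independent of the algorithm's random bits, since some fixed sequence then does at least as well.

\paragraph{Envy with probability close to one.}
Let each phase consist of one round, and give the probe the value $3/4$. This uses at most $nR/2\le T$ items. Suppose that the event of Lemma~\ref{lem:rigid} holds and that $\envy^T\le R/8$. By Lemma~\ref{lem:rounds} with $\Lambda=R$, we have $D\le R$, and all rounds are fractional. Let $j$ be a bulk agent with the most non-null items. Then $\sum_r\Xi_{j,r}\ge0$ and $\sum_r|\Xi_{j,r}|\ge R/4$, so $\alpha R/8\le h^2(136\,\envy^T+64)$. Hence $\envy^T=\Omega(R/h^2)$ whenever the event of Lemma~\ref{lem:rigid} holds. This proves the second assertion.

\paragraph{An adversary that watches the probe.}
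Let $s\ge1$ be an integer, and put
\[
\Lambda=512Rs^2,\qquad\kappa=\alpha/16,\qquad K=\frac{\kappa Rs}{100h^2}.
\]
Number the rounds within a phase by $t=1,2,\dots$. Let $\xi_t$ be the number of items that the probe receives in round $t$, minus the bulk average for that round. Let $Y_t=\xi_1+\dots+\xi_t$, and let $\hat Y_t$ be a nearest multiple of $1/8$, with $Y_0=\hat Y_0=0$. In round $t$, the probe's value is $(3+\kappa u_t)/4$, where $u_t=\hat Y_{t-1}/s$.

A phase ends when $|\hat Y_t|\ge s$, or when $\Lambda$ rounds have been played in total. The adversary stops after $R$ phases, after $\Lambda$ rounds, or after the first phase at whose end the envy exceeds $K$, whichever comes first.

We claim that $\envy^T>K$ on the event of Lemma~\ref{lem:rigid}. Suppose not. Then the envy is at most $K$ at the end of every phase. Two crowd agents whose labels agree up to $r$ have the same valuation through phase $r$. Their utilities thus differ by at most $K$ both before and after that phase. Their values are at least $1/2$, so $D\le4K$. Write $\Xi$ for the probe's vector $(\Xi_{j,r})_r$. Since $R\ge16$, Lemma~\ref{lem:rigid} gives
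\begin{equation}\label{eq:probe1}
3\sum_r\Xi_r+8\kappa\norm\Xi_1\le152h^2K.
\end{equation}
Let $U$ be the sum of $u_t\xi_t$ over all rounds of all phases. Averaging the probe's envy over the bulk gives $3\sum_r\Xi_r+\kappa U\ge-4K$. Hence
\begin{equation}\label{eq:probe2}
8\norm\Xi_1-U\le156h^2K/\kappa<2Rs.
\end{equation}

Now consider a nonempty phase $r$, with $\tau$ rounds. For $t<\tau$ we have $|Y_t|\le s$. The last round therefore contributes $u_\tau\xi_\tau\le|\xi_\tau|\le|\Xi_r|+s$ to $U$. For the other rounds, we use $2Y_{t-1}\xi_t=Y_t^2-Y_{t-1}^2-\xi_t^2$ and $|\hat Y_t-Y_t|\le1/16$ to get
\[
\sum_{t<\tau}u_t\xi_t\le\frac s2-\frac1s\sum_{t<\tau}\Big(\frac{\xi_t^2}2-\frac{|\xi_t|}{16}\Big).
\]
The expression in parentheses is always at least $-1/512$, and it is at least $1/64$ if $|\xi_t|\ge1/4$. Let $\nu$ be the number of rounds that have $|\xi_t|\ge1/4$ and do not end a phase. Summing over the phases,
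\[
U\le\norm\Xi_1+\frac32Rs+\frac\Lambda{512s}-\frac\nu{64s}\le\norm\Xi_1+3Rs-\frac\nu{64s}.
\]
If fewer than $\Lambda$ rounds were played, then all $R$ phases ended with $|\hat Y_t|\ge s$. In this case $\norm\Xi_1\ge\frac{15}{16}Rs$, so $8\norm\Xi_1-U\ge3Rs$. If $\Lambda$ rounds were played, Lemma~\ref{lem:rounds} gives $\nu\ge3\Lambda/4-R\ge383Rs^2$, so $8\norm\Xi_1-U\ge2Rs$. Both cases contradict \eqref{eq:probe2}, which proves the claim.

\paragraph{Making the adversary oblivious.}
Record a run as a string. For a round that ends a phase, write a period. For any other round, write the integer $8(\hat Y_t-\hat Y_{t-1})+9$ in unary, followed by a comma. This integer is nonnegative because $\xi_t\ge-1$. Within a phase the differences telescope, so the string has length at most $10\Lambda+8Rs\le11\Lambda$. There are at most $4^{11\Lambda}$ such strings. The string and the labels together determine all the items.

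The oblivious adversary draws the labels, draws one of these strings uniformly at random, and presents the corresponding sequence. If the string describes no valid sequence, it presents null items. For fixed labels and fixed random bits of the algorithm, it reproduces the run above with probability at least $4^{-11\Lambda}$. Hence $\envy^T>K$ with probability at least $\frac124^{-11\Lambda}>e^{-16\Lambda}$.

Choose the largest integer $s$ with $16\Lambda=2^{13}Rs^2\le\log(1/\delta)$. If $s\ge1$, then $\log(1/\delta)=\Omega(\log n)$, the adversary uses at most $n\Lambda/2\le T$ items, and $K=\Omega(\sqrt{R\log(1/\delta)}/h^2)$. If $s=0$, then $\log(n/\delta)=O(\log n)$, and the first assertion follows from the second.

\paragraph{Bounded $n$.}
Use no crowd, let the bulk consist of $n-1$ agents, and set $R=h=1$ in the formulas above. If the probe takes $x$ items of a round, then $\xi_t=(nx-\lfloor n/2\rfloor)/(n-1)$. So $|\xi_t|\ge1/2$ and $\xi_t\ge-1$ in every round, and Lemma~\ref{lem:rounds} is not needed. Inequality \eqref{eq:probe1} now holds without Lemma~\ref{lem:rigid}, because the bulk's envy gives $\Xi_1\le4K/3$. The rest of the argument is unchanged and gives envy $\Omega(\sqrt{\log(1/\delta)})$ when $s\ge1$. When $s=0$, a single item valued at $1$ by everyone suffices. \qed

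\section{Upper bounds against an oblivious adversary}

We now give the two algorithms of Table~\ref{tab}. The notation of each subsection is local to it.

\subsection{Logarithmic envy on regular sequences}

\begin{theorem}\label{thm:regular}
For every $n\ge2$ and $\rho\ge1$, there is an online algorithm with the following guarantee. For every $T$, every $\rho$-regular sequence of $T$ items, and every $\delta\in(0,1/2]$, we have $\envy^T=O(\rho^2\log(n/\delta))$ with probability at least $1-\delta$. The algorithm knows neither $T$ nor $\delta$.
\end{theorem}

We first describe the algorithm. Let $M=2^{24}\rho$, $Q=2\rho M$, and $\lambda=1/(4Q)$.

\paragraph{Blocks.}
Time is cut into blocks $B_1,B_2,\dots$. A block $B$ ends at the first step at which $\norm{v_j}_B^2\ge M$ for all $j$. In every block, complete or not, some agent has $\norm{v_j}_B^2\le2M$. By regularity, $\norm{v_i}_B^2\le Q$ for all $i$. For the analysis, let $N$ be the number of complete blocks at time $T$. The block $B_{N+1}$ holds the remaining steps, and later blocks are empty.

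The \emph{windows} are $W_b=B_b\cup B_{b+1}$ for $b\ge1$. For $b<N$, define
\[
d_{ij}(b)=\norm{\frac{v_i}{\norm{v_i}_{W_b}}-\frac{v_j}{\norm{v_j}_{W_b}}}_{W_b}\le\sqrt2 .
\]
Put $d_{ij}(b)=0$ for $b\ge N$, and let $S_{ij}=\sum_bd_{ij}(b)^2$.

\paragraph{Trading.}
We run two copies of the following deterministic rule, one on the odd windows and one on the even windows. A copy keeps weights $w_{ij}$, initially $1$. At a step $t$ of its current window $W_b$, it outputs a vector $(y_{j,t})_j\in\prod_j[0,v_{j,t}/4]$ that minimizes the convex quadratic
\begin{equation}\label{eq:qp}
\sum_{i,j}w_{ij}\big(v_{i,t}(y_{j,t}-y_{i,t})+(y_{j,t}-y_{i,t})^2\big).
\end{equation}
When the window ends, it multiplies each $w_{ij}$ by $e^{\lambda\ell_{ij}}$, where
\[
\ell_{ij}=\Delta_{ij}+\frac M{32}d_{ij}(b)^2,\qquad\Delta_{ij}=\ip{v_i}{y_j-y_i}_{W_b}.
\]
The even copy outputs zero during $B_1$. Let $x_{j,t}\in[0,1/2]$ be the sum of the two outputs.

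\paragraph{Accounts.}
Each agent has one open account at any time. She replaces it by a new account, with balance zero, at the start of every block. She also replaces it as soon as it \emph{fills}, meaning that its balance reaches $M/16$ in absolute value. When an account is opened in block $b$, it is declared \emph{due} in the earliest block after $b$ in which fewer than two of her accounts are already due.

Balances will change by at most $1$ per step, so they lie in $[-M/8,M/8]$. Let $e_{j,b}$ be the total balance of the accounts of agent $j$ that are due in block $b$. It is known when that block starts, and $|e_{j,b}|\le M/4$.

For $t\in B_b$, let $\tilde v_{j,t}$ be the largest number in $[0,v_{j,t}]$ that keeps $\ip{\tilde v_j}{v_j}\le M$ on the part of $B_b$ seen so far. Then $\norm{\tilde v_j}_{B_b}^2\le M$, and $\ip{\tilde v_j}{v_j}_{B_b}=M$ if the block is complete. The \emph{repayment} at step $t$ is $q_{j,t}=e_{j,b}\tilde v_{j,t}/M\in[-1/4,1/4]$.

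\paragraph{Allocation.}
Item $t$ goes to agent $j$ with probability
\[
p_{j,t}=\frac1n\Big(1+(x_{j,t}-q_{j,t})-\frac1n\sum_k(x_{k,t}-q_{k,t})\Big)\in[0,2/n].
\]
Let $\varepsilon_{j,t}=\mathbf 1[t\in A_j]-p_{j,t}$. Each agent $j$ then adds $v_{j,t}\varepsilon_{j,t}$ to her open account. This completes the description.

\medskip
The normalizing term in $p_{j,t}$ is the same for all agents, so it creates no envy. Thus
\begin{equation}\label{eq:decomp}
\envy^T_{i,j}=\ip{v_i}{x_j-x_i}_{[T]}+\Err_{ij}-\Err_{ii},\qquad\text{where }\Err_{ij}=\sum_tv_{i,t}\varepsilon_{j,t}-\ip{v_i}{q_j}_{[T]}.
\end{equation}

\begin{lemma}\label{lem:trade}
For all $i,j$, we have $\ip{v_i}{x_j-x_i}_{[T]}\le16Q\log n+Q-\frac M{32}S_{ij}$.
\end{lemma}

\begin{proof}
Fix a complete window and omit it from the notation. The sequences $z_j=\sqrt M\,v_j/(4\norm{v_j})$ are feasible in \eqref{eq:qp} at every step, because $\norm{v_j}\ge\sqrt M$. They satisfy
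\[
\ip{v_i}{z_j-z_i}=-\frac{\sqrt M}8\norm{v_i}\,d_{ij}^2\le-\frac M8d_{ij}^2,\qquad\norm{z_j-z_i}^2=\frac M{16}d_{ij}^2 .
\]
The weights are fixed during the window, so the optimality of $y$ gives
\begin{equation}\label{eq:greedy}
\sum_{i,j}w_{ij}\Big(\Delta_{ij}+\norm{y_j-y_i}^2+\frac M{16}d_{ij}^2\Big)\le0 .
\end{equation}
Since $0\le y_k\le v_k/4$ and $\norm{v_k}^2\le2Q$ for all $k$, we have $|\Delta_{ij}|\le Q/2$, and hence $\lambda\ell_{ij}\le1$. Also $\Delta_{ij}^2\le2Q\norm{y_j-y_i}^2$ by Cauchy--Schwarz. Therefore
\[
\lambda\ell_{ij}^2\le2\lambda\Delta_{ij}^2+2\lambda\Big(\frac M{32}d_{ij}^2\Big)^2\le\norm{y_j-y_i}^2+\frac M{32}d_{ij}^2 .
\]
By $e^x\le1+x+x^2$ and \eqref{eq:greedy}, the update does not increase $\sum_{i,j}w_{ij}$. So $w_{ij}\le n^2$ at all times, and the sum of $\ell_{ij}$ over the complete windows of one copy is at most $8Q\log n$. Each copy has at most one nonempty incomplete window, which contributes at most $Q/2$. Adding the two copies proves the lemma.
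\end{proof}

Next we show that accounts are repaid soon after they are opened. Fix $i$ and $j$, and write $d_b=d_{ij}(b)$. Continue the account process of agent $j$ through the empty blocks, each of which opens one empty account. Call block $a$ \emph{fresh} if no account opened before it is due after it. A \emph{period} consists of a fresh block and all later blocks before the next fresh one. Every account opened in a period is due no later than the first block after that period. Let $P^*$ be the period containing block $N+1$, and let
\[
\Gamma=\sum_{\text{periods }P}|P|\min\Big\{1,\ |P|\sum_{b\in P}d_b^2\Big\}.
\]

\begin{lemma}\label{lem:queue}
For every integer $L\ge1$, with probability at least $1-2e^{-L}$, we have $|P^*|\le L$ and $\Gamma\le5S_{ij}+L$.
\end{lemma}

\begin{proof}
From the moment an account is opened, its balance is a martingale whose conditional variances sum to at most $2Q$. By Kolmogorov's maximal inequality, it fills with conditional probability at most $2Q/(M/16)^2=2^{-14}$. The number $F$ of fills in a block therefore satisfies $\Pr[F\ge f]\le2^{-14f}$ and $\E2^{7F}\le2$, given the earlier blocks.

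Suppose that a period $P$ starts at block $a$ and that $|P|>k$. None of the blocks $a+1,\dots,a+k$ is fresh, so each was passed over by an account opened before it. Each of them is thus the due block of two accounts. Since $a$ is fresh, these $2k$ accounts were opened in blocks $a,\dots,a+k-1$. At least $k$ fills occurred in these $k$ blocks. By Markov's inequality, given the history before block $a$,
\[
\Pr[|P|>k]\le2^k2^{-7k}\le e^{-4k}.
\]
If $|P^*|=k$, then $P^*$ starts at one of $k$ blocks. Hence $\Pr[|P^*|>L]\le\sum_{k>L}ke^{-4(k-1)}\le e^{-L}$.

Let $\gamma$ be the contribution to $\Gamma$ of a period $P$ starting at $a$. We have $e^\gamma\le1+\gamma e^\gamma\le1+|P|^2e^{|P|}\sum_{b\in P}d_b^2$. So, given the history before block $a$,
\[
\E e^\gamma\le1+\sum_{l\ge0}\omega_ld_{a+l}^2,\qquad\text{where }\omega_l=\sum_{k>l}k^2e^{4-3k}.
\]
Here $\sum_l\omega_l=\sum_{k\ge1}k^3e^{4-3k}<5$. The $d_b$ are deterministic, and different periods start at different blocks. Conditioning on one period at a time gives
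\[
\E e^\Gamma\le\prod_{a\ge1}\Big(1+\sum_{l\ge0}\omega_ld_{a+l}^2\Big)\le e^{5S_{ij}}.
\]
Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:noise}
For all $i,j$ and every integer $L\ge1$, with probability at least $1-3e^{-L}$, we have $\Err_{ij}\le\frac M{32}S_{ij}+O(\rho^2L)$. If $i=j$, then $|\Err_{ii}|=O(\rho^2L)$ with at least this probability.
\end{lemma}

\begin{proof}
For $b\le N$, let $\beta_b=\ip{\tilde v_j}{v_i}_{B_b}/M$, and let $\beta'$ be the same expression for $B_{N+1}$. By Cauchy--Schwarz, these numbers lie in $[0,\sqrt{2\rho}]$. For $b>N$, put $\beta_b=\beta_N$, or $\beta_b=1$ if $N=0$. Let $\pi(t)$ be the due block of the account that agent $j$ uses at step $t$, and put $r_t=v_{i,t}-\beta_{\pi(t)}v_{j,t}$. We have $\ip{v_i}{q_j}_{[T]}=\sum_{b\le N}\beta_be_{j,b}+\beta'e_{j,N+1}$, and so
\begin{equation}\label{eq:err}
\Err_{ij}=\sum_tr_t\varepsilon_{j,t}+\Big(\sum_{b>N}\beta_be_{j,b}-\beta'e_{j,N+1}\Big).
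\end{equation}
The numbers $\beta_b$ depend on future items, but they are deterministic because the adversary is oblivious. Since $\pi(t)$ is known before item $t$ is allocated, the first sum is a martingale. Its increments are at most $\sqrt{2\rho}$ in absolute value, and its conditional variances sum to some $V\le2\norm r_{[T]}^2$.

At most $|P^*|+1$ blocks $b>N$ have $e_{j,b}\ne0$. On the event of Lemma~\ref{lem:queue}, the term in parentheses is therefore $O(\sqrt\rho\,ML)=O(\rho^2L)$ in absolute value. If $i=j$, then every $\beta_b$ equals $1$, so $r=0$. This proves the second statement.

It remains to bound $V$. For $b<N$, let $c_b=\norm{v_i}_{W_b}/\norm{v_j}_{W_b}$. Then $\norm{v_i-c_bv_j}_{W_b}\le\sqrt{2Q}\,d_b$. For $k\in\{b,b+1\}$, it follows that
\[
|\beta_k-c_b|=\frac{|\ip{\tilde v_j}{v_i-c_bv_j}_{B_k}|}M\le2\sqrt\rho\,d_b .
\]
Consequently $|\beta_{b+1}-\beta_b|\le4\sqrt\rho\,d_b$ for every $b\ge1$. Now let $b<N$ lie in a period $P$, and let $t\in B_b$. The blocks $b,\dots,\pi(t)-1$ all lie in $P$, so $|\beta_{\pi(t)}-c_b|\le4\sqrt\rho\sum_{k\in P}d_k$. Hence
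\[
\norm r_{B_b}\le\sqrt{2Q}\,d_b+4\sqrt{\rho Q}\sum_{k\in P}d_k\le6\sqrt{\rho Q}\,\Big(|P|\sum_{k\in P}d_k^2\Big)^{1/2}.
\]
Every block, including $B_N$ and $B_{N+1}$, also satisfies $\norm r_{B_b}^2\le3\rho Q$, because $r_t^2\le v_{i,t}^2+2\rho v_{j,t}^2$. Together these give $V\le72\rho Q\,\Gamma+12\rho Q$.

Apply \eqref{eq:freedman} with $\eta=1/(23040\rho^2)$, which is chosen so that $5\cdot72\rho Q\eta=M/32$. With Lemma~\ref{lem:queue}, we get that with probability at least $1-3e^{-L}$,
\[
\sum_tr_t\varepsilon_{j,t}\le\eta\big(72\rho Q(5S_{ij}+L)+12\rho Q\big)+\frac L\eta=\frac M{32}S_{ij}+O(\rho^2L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Apply Lemma~\ref{lem:noise} to all $n^2$ pairs with $L=\lceil\log(3n^2/\delta)\rceil$. Substitute the result and Lemma~\ref{lem:trade} into \eqref{eq:decomp}. The terms $\frac M{32}S_{ij}$ cancel, and $Q=O(\rho^2)$.
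\end{proof}

On the same class of inputs, discrepancy is exponentially larger.

\begin{proposition}[after \cite{mm}]\label{prop:disc}
If $n\ge2$ is a power of two, there is a $4$-regular sequence of $n^2/2$ items on which every allocation has discrepancy at least $\sqrt n/14$.
\end{proposition}

\begin{proof}
Let $H$ be an $n\times n$ Hadamard matrix whose first row is all ones. For each column $r$, take $n/2$ items that agent $i$ values at $(3+H_{ir})/4$. Let $\xi_r$ be the number of these items in $A_1$, minus $1/2$, and let $D$ be the discrepancy. Comparing $A_1$ with the average bundle gives $|3\sum_r\xi_r+(H\xi)_i|\le4D$ for all $i$. The case $i=1$ gives $|\sum_r\xi_r|\le D$, so $\norm{H\xi}_\infty\le7D$. On the other hand, $\norm{H\xi}_\infty\ge\norm\xi_2\ge\sqrt n/2$.
\end{proof}

\subsection{Arbitrary sequences and small failure probability}

\begin{theorem}\label{thm:general}
For all $n\ge2$ and $T$, there is an online algorithm with the following guarantee. For every sequence of $T$ items and every $\delta\in(0,1/2]$, the discrepancy, and hence $\envy^T$, is $O(\sqrt{\log n\,(n+\log(1/\delta))})$ with probability at least $1-\delta$.
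\end{theorem}

We run the walk of Aden-Ali with a non-Gaussian stationary law. We pass from two colors to $n$ by bit-by-bit rounding \cite{lsv} and the tree of colors used in \cite{als,halpern}. The walk rests on the following coupling.

\begin{lemma}[\cite{adenali}]\label{lem:couple}
For $l=1,2,3$, let $a_l,b_l\in[0,1/3]$ satisfy $a_l+b_l\ge1/3$. There is a random $\chi\in\{-1,0,1\}^3$ with $\Pr[\chi_l=1]=a_l$ and $\Pr[\chi_l=-1]=b_l$, such that $\chi_1+\chi_2+\chi_3\in\{-1,1\}$ always.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $p=\max\{2,\log n\}$ and $U(x)=\norm x_p^2/(2e^2p)$. Let $\mu$ be the probability measure on $\mathbb R^n$ with density proportional to $e^{-U}$. By homogeneity, $\E_\mu e^{U/2}=2^{n/2}$. For $p\ge2$, we have $\norm{x+v}_p^2+\norm{x-v}_p^2\le2\norm x_p^2+2(p-1)\norm v_p^2$ \cite{bcl}. Every value vector has $\norm v_p\le e$, so
\[
U(x+v)+U(x-v)-2U(x)\le1 .
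\]

\paragraph{Signs.}
On input $v$, let a walk move from $x$ to $x\pm v$ with probability $\frac13\min\{1,e^{U(x)-U(x\pm v)}\}$, and stay put otherwise. This preserves $\mu$, by detailed balance. Either one of the two probabilities equals $1/3$, or their sum is at least $\frac23e^{-1/2}>1/3$ by the AM--GM inequality.

A \emph{signer} starts three such walks from $\mu$, couples their moves by Lemma~\ref{lem:couple}, and gives $v$ the sign $\chi_1+\chi_2+\chi_3$. On a fixed input, its signed sum is the total displacement of the three walks. It is thus a sum of six vectors, each with law $\mu$.

\paragraph{Weighted splits.}
To select a fraction $a\in[1/2,2/3]$ of a stream, give each arriving vector a weight equal to $a$ truncated to $J=\lceil\log_2T\rceil$ bits. Then go through $k=J,\dots,1$. If the weight is an odd multiple of $2^{-k}$, pass the vector to signer $k$ and add $2^{-k}$ times the returned sign to the weight. Select the vector if its final weight is $1$. The \emph{error} of the split is the selected sum minus $a$ times the total. It equals $\sum_k2^{-k}W_k$, where $W_k$ is the signed sum of signer $k$, plus a vector in $[-1,1]^n$.

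\paragraph{Colors.}
Place the agents at the leaves of a binary tree. A node with $k\ge2$ leaves has $\lceil k/2\rceil$ of them on its left, and it uses a weighted split to send the fraction $\lceil k/2\rceil/k$ of its stream there. All signers use independent randomness. The input of each signer is determined by the signers before it, so it is independent of that signer's own randomness.

The \emph{deviation} of a node with $k$ leaves is the sum of its vectors minus $\frac kn\sum_tv_t$. The deviation of a child is, up to sign, the error of its parent's split, plus the parent's deviation times a factor of at most $2/3$. So the deviation of a leaf is a vector in $[-3,3]^n$ plus $G=\sum_lc_lG_l$, where each $G_l$ has law $\mu$ and $\sum_l|c_l|\le18$. By convexity, $\E e^{U(G/18)/2}\le2^{n/2}$. With probability at least $1-\delta/n$, we therefore have $U(G/18)\le n\log2+2\log(n/\delta)$, and so
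\[
\norm G_\infty\le\norm G_p=O\big(\sqrt{\log n\,(n+\log(1/\delta))}\big).
\]
A union bound over the leaves completes the proof.
\end{proof}

\end{document}
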